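\documentclass[a4paper,11pt]{article}
\usepackage{amsfonts,amssymb,amsmath}

\title{An Ergodic Stein's Lemma for Quantum Equilibrium States at All Temperatures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\A}{{\mathcal A}}
\newcommand{\M}{{\mathcal M}}
\newcommand{\E}{{\mathcal E}}
\newcommand{\cc}{{\mathbb C}}
\newcommand{\nn}{{\mathbb N}}
\newcommand{\zz}{{\mathbb Z}}
\newcommand{\idn}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\La}{\Lambda}
\newcommand{\Om}{\Omega}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ran}{\operatorname{ran}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}
\maketitle

\begin{abstract}
We extend the ergodic quantum Stein's lemma from product reference states to
the equilibrium (KMS) states of quantum spin systems, at every temperature and
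in every dimension. The error exponent of an ergodic state lies between its
free energy excess and an explicit positive fraction of this excess, and both
bounds are optimal. In particular, the mean relative entropy vanishes only on
equilibrium states. For finite range interactions the exponent falls short of
the free energy excess by at most the work which can be extracted without
lowering the entropy. This gives the exact Stein's lemma and the relative
Asymptotic Equipartition Property (AEP) for any two temperatures of the same
Hamiltonian.
\end{abstract}

\section{Introduction}
The starting point of this article is the theorem of Bjelakovi\'c and
Siegmund-Schultze \cite{bs}, which completed work of Hiai and Petz \cite{hp91}
and of Ogawa and Nagaoka \cite{on}. It says that an ergodic state $\psi$ of a
quantum lattice system can be separated from a stationary product state
$\varphi$ by a measurement in a large box, with an optimal error exponent equal
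to the mean relative entropy. Here $\varphi$ will be an arbitrary equilibrium
state of an interacting infinite system. The natural candidate for the exponent
is then the free energy excess $f(\psi)$.

Sagawa, Faist, Kato, Matsumoto, Nagaoka and Brand\~ao \cite{sagawa} obtained
the exponent $f(\psi)$ for the Gibbs state of an \emph{isolated} box. Their
result carries over to $\varphi$ if its restriction to the box is comparable to
that Gibbs state up to subexponential factors. This \emph{weak Gibbs property}
is known at high temperature and for finite range chains, see Jak\v si\'c,
Pillet and Tauber \cite{jpt}, and it was expected to hold in general. Recently
Pettinari \cite{pettinari} and Wesle \cite{wesle} disproved it for nearest
neighbour interactions on $\zz^2$, building on an idea of Bouch \cite{bouch}.
In Wesle's example the relative entropy per site stays strictly below $f(\psi)$
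along a sequence of squares, which also refutes the regularity conjecture of
\cite{jps}. What is known at all temperatures is the upper bound $f(\psi)$ for
the relative entropy per site, due to Hiai and Petz \cite{hp93}. The generalized
Stein's lemma \cite{hy,lami} and its version for ergodic states \cite{ss} do
not apply, since they require alternatives closed under tensor products.

We prove three things without the weak Gibbs property. First, for exponentially
summable interactions, the error exponent at every error level and the relative
entropy per site are asymptotically confined to $[\theta f(\psi),f(\psi)]$, with
an explicit $\theta>0$. So the characterization of equilibrium by vanishing
mean relative entropy, which for classical systems goes back to F\"ollmer
\cite{foellmer}, holds for quantum systems at all temperatures. Second, for
finite range interactions the loss against $f(\psi)$ is at most the work
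extractable from $\psi$. Hence Stein's lemma and the relative AEP hold exactly
if $\psi$ is a thermal state of the same Hamiltonian at any other temperature
and chemical potential, including critical points and phase coexistence. To our
knowledge neither statement was known for general models at low temperature.

Third, the interval $[\theta f(\psi),f(\psi)]$ cannot be shortened. For every
$\theta<1$ we construct an exponentially decaying interaction on $\zz$ and a
product state $\psi$ for which both quantities oscillate over almost the whole
interval. The non-existence of the mean relative entropy, found by Shields
\cite{shields} for classical processes, thus occurs for quantum Gibbs states.
For finite range interactions we do not decide whether the limits exist in the
cases where our two bounds differ.

The main tool is an inequality which dominates $\varphi$ by a Gaussian average
of \emph{real} time evolutions of the state in which the box is decoupled from
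its exterior. Replacing imaginary time by filtered real time is the idea behind
Hastings' quantum belief propagation \cite{hastings}. We give up his exact
identity, and obtain in return time tails which are exponentially small in the
volume. The typical subspaces come from the quantum Shannon-McMillan theorem
\cite{bkss}, as in \cite{bs,sagawa}.

\section{Asymptotics of the Relative Entropy for Equilibrium States}
We first fix the setting. Each site of $\zz^\nu$ carries a copy of
$\A=M_d(\cc)$. We write $\A_X$ for the algebra of a set $X\subset\zz^\nu$ and
$\A^\infty$ for the quasilocal algebra. Translation invariant states are called
stationary, and the extremal ones ergodic. The letter $\La$ denotes a box
$\prod_{i}\{0,\ldots,n_i-1\}$ and $V:=\#\La$ its volume. Limits
$\La\nearrow\nn^\nu$, the symbol $o(V)$ and the words `for large $\La$' refer
to $\min_i n_i\to\infty$. For a state $\omega$ let $\omega_\La$ be its
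restriction to $\A_\La$ and $D_\omega$ the density operator of $\omega_\La$.
The mean entropy $s(\omega)=\lim S(\omega_\La)/V$ is affine and weak$^*$ upper
semicontinuous on the stationary states. For these notions and the
thermodynamic formalism below see \cite{br}, Section 6.2.

An \emph{interaction} is a translation covariant family of selfadjoint
$\Phi(X)\in\A_X$, $X$ finite, such that for some $r>0$
\[
\|\Phi\|_r:=\sum_{X\ni0}e^{r(\#X-1)}\|\Phi(X)\|<\infty .
\]
The inverse temperature is absorbed in $\Phi$. The interaction has
\emph{finite range} if $\Phi(X)=0$ for all $X$ of large diameter, and it is
\emph{on-site} if $\Phi(X)=0$ for $\#X>1$. A set is \emph{crossing} if it meets
both $\La$ and $\La^c$. We put
\[
H=H_\La(\Phi):=\sum_{X\subset\La}\Phi(X),\quad
W:=\sum_{X\text{ crossing}}\Phi(X),\quad
Z:=\tr e^{-H},\quad \gamma:=\frac{e^{-H}}{Z}.
\]
The pressure $P(\Phi)=\lim V^{-1}\log Z$ exists, and the mean energy
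$e_\Phi(\omega)=\lim\omega(H)/V$ is a continuous affine function of the
stationary state $\omega$. The \emph{free energy excess}
\[
f(\omega):=e_\Phi(\omega)-s(\omega)+P(\Phi)
\]
is non-negative. Its zeros are the \emph{equilibrium states} of $\Phi$. They
coincide with the stationary KMS states, at inverse temperature one, of the
dynamics $\alpha_t$ generated by $\Phi$.

As in \cite{hp91,bs}, the optimal test of $\psi$ against $\varphi$ at the error
level $\eps\in(0,1)$ is described by
\[
\beta_{\eps,\La}(\psi,\varphi):=\min\{\log\varphi(q):\ q\in\A_\La
\text{ projector},\ \psi(q)\ge1-\eps\}.
\]
Our statements apply both to this quantity and to the relative entropy. We
therefore let $R_\La$ stand for either of
\[
-\beta_{\eps,\La}(\psi,\varphi)\quad(\eps\in(0,1)\text{ arbitrary}),\qquad
S(\psi_\La,\varphi_\La)=\tr D_\psi(\log D_\psi-\log D_\varphi).
\]

\begin{theorem}\label{general}
Let $\varphi$ be an equilibrium state of an interaction $\Phi$, let $\psi$ be
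ergodic, and set $\theta:=\min\{1,r/\|\Phi\|_r\}$. Then
\[
\theta f(\psi)\le\liminf_{\La\nearrow\nn^\nu}\frac{R_\La}{V}
\le\limsup_{\La\nearrow\nn^\nu}\frac{R_\La}{V}\le f(\psi).
\]
For the relative entropy this holds for every stationary $\psi$. In particular,
$\liminf S(\psi_\La,\varphi_\La)/V=0$ if and only if $\psi$ is an equilibrium
state of $\Phi$.
\end{theorem}

A faithful stationary product state is the equilibrium state of an on-site
interaction, for which $r$ can be taken arbitrarily large. Then $\theta=1$ and
we recover the main theorem of \cite{bs}. (The reduction to faithful states is
made there. A general finite dimensional site algebra can be embedded in
$M_d(\cc)$ without changing the exponent, because the spectral projectors
$\{D_\psi>e^{aV}D_\varphi\}$ suffice as tests.)

The weak Gibbs property is known for $\|\Phi\|_r<r$ \cite{jpt}. The next result
shows that this threshold is sharp, and that beyond it the constant $\theta$ is
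optimal for each of its values.

\begin{theorem}\label{sharp}
Let $\theta,\eta\in(0,1)$. For $\nu=1$ and $d=3$ there are $r>0$, an
interaction $\Phi$ supported on intervals with $r/\|\Phi\|_r=\theta$, and a
stationary product state $\psi$ with $f(\psi)>0$, such that for every
equilibrium state $\varphi$ of $\Phi$
\[
\liminf_{\La\nearrow\nn}\frac{R_\La}{V}\le(\theta+\eta)f(\psi),\qquad
\limsup_{\La\nearrow\nn}\frac{R_\La}{V}=f(\psi).
\]
\end{theorem}

For finite range interactions more is true. Given an interaction $\Psi$, let
\[
w_\Psi(\psi):=e_\Psi(\psi)-\min\{e_\Psi(\omega):\ \omega\text{ stationary},\
s(\omega)\ge s(\psi)\}\ \ge0 .
\]
This is the energy per site which can be removed from $\psi$ without lowering
the entropy, a lattice version of the extractable work in \cite{af}. We call a
finite range interaction $\Gamma$ \emph{admissible} for $\Phi$ if
$G:=H_\La(\Gamma)$ commutes with $H$ for every box and
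\[
\|e^{G/2}We^{-G/2}\|=o(V).
\]
The interaction $\Gamma=0$ is always admissible. We define
\[
w(\psi):=\inf\{w_{\Phi-\Gamma}(\psi):\ \Gamma\text{ admissible}\}.
\]

\begin{theorem}\label{finite}
Let $\varphi$ be an equilibrium state of a finite range interaction $\Phi$ and
let $\psi$ be ergodic. Then
\[
f(\psi)-w(\psi)\le\liminf_{\La\nearrow\nn^\nu}\frac{R_\La}{V}
\le\limsup_{\La\nearrow\nn^\nu}\frac{R_\La}{V}\le f(\psi).
\]
Moreover $w(\psi)\le(1-\theta)w_\Phi(\psi)\le(1-\theta)f(\psi)$.
\end{theorem}

\begin{corollary}[Stein's lemma]\label{stein}
In the situation of Theorem \ref{finite}, the mean relative entropy
$s(\psi,\varphi):=\lim S(\psi_\La,\varphi_\La)/V$ exists and
\begin{equation}\label{eq:stein}
\lim_{\La\nearrow\nn^\nu}\frac1V\beta_{\eps,\La}(\psi,\varphi)
=-s(\psi,\varphi)=-f(\psi)\qquad\text{for all }\eps\in(0,1)
\end{equation}
in each of the following cases:
\begin{enumerate}
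\item $\psi$ is an equilibrium state of $\lambda\Phi+\Psi$, where
$\lambda\ge0$ and $\Psi$ is an on-site interaction, possibly zero, with
$[H_\La(\Psi),H]=0$ for all boxes;
\item $\psi$ minimizes $e_\Phi$;
\item $\|\Phi\|_r\le r$ for some $r$, or $\nu=1$, or the $\Phi(X)$ commute.
\end{enumerate}
\end{corollary}

Item 3 collects the regimes accessible through the weak Gibbs property,
together with the endpoint $\|\Phi\|_r=r$. Items 1 and 2 impose no condition on
the finite range interaction or on the dimension. For example, the isotropic
spin-$\frac12$ Heisenberg Hamiltonian commutes with every on-site interaction.
So against any of its equilibrium states, (\ref{eq:stein}) holds for the ergodic
equilibrium states at every temperature and magnetic field, and for every
faithful stationary product state.

Whenever (\ref{eq:stein}) holds, the maximally separating subspaces can be
chosen with the same structure as in the product case.

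\begin{theorem}[quantum relative AEP]\label{aep}
Let $\psi$ be ergodic and $\varphi$ an equilibrium state such that
(\ref{eq:stein}) holds. For every $\eps>0$ and large $\La$ there is a projector
$p_\La(\eps)\in\A_\La$ such that
\begin{enumerate}
\item $\psi(p_\La(\eps))\ge1-\eps$;
\item every minimal projector $q\le p_\La(\eps)$ satisfies
\[
\Big|\frac1V\log\psi(q)+s(\psi)\Big|<\eps,\qquad
\Big|\frac1V\log\varphi(q)+s(\psi)+s(\psi,\varphi)\Big|<\eps;
\]
\item $|V^{-1}\log\tr p_\La(\eps)-s(\psi)|<\eps$ and
$|V^{-1}\log\varphi(p_\La(\eps))+s(\psi,\varphi)|<\eps$.
\end{enumerate}
\end{theorem}

Ergodicity enters the proofs through two known laws of large numbers. The first
is the quantum Shannon-McMillan theorem \cite{bkss}. The second is the mean
ergodic theorem (\cite{br}, Section 4.3) applied to the energy.

\begin{theorem}\label{lln}
Let $\psi$ be ergodic.
\begin{enumerate}
\item There are spectral projectors $p=p_\La$ of $D_\psi$ with $\psi(p)\to1$,
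$\tr p\le e^{Vs(\psi)+o(V)}$ and $\|pD_\psi\|\le e^{-Vs(\psi)+o(V)}$.
\item For each interaction $\Gamma$ we have
$\psi\big((H_\La(\Gamma)/V-e_\Gamma(\psi))^2\big)\to0$.
\end{enumerate}
\end{theorem}

\section{Proof of the Main Theorems}
The plan is as follows. Lemma \ref{smear} reduces upper estimates for $\varphi$
to estimates for the unitary $u_t$ which switches on the surface energy $W$ for
a real time $t$. This unitary can carry an extensive amount of energy into the
box, but only with exponentially small amplitude. That yields the factor
$\theta$ (Lemma \ref{interpol}). For finite range interactions it cannot carry
an extensive amount of entropy, even with exponentially small amplitude (Lemmas
\ref{rank} and \ref{structure}). The vectors which it produces from low energy
states then span a subspace so small that we can delete it from the typical
subspace of $\psi$ (Lemma \ref{direct}). The strong converse is Lemma
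\ref{converse}.

We begin with known facts. Let $\alpha'$ be the dynamics generated by any
subfamily of the terms $\Phi(X)$. For $a\in\A_X$ the map $z\mapsto\alpha'_z(a)$
is analytic for $|\mathrm{Im}\,z|<r/(2\|\Phi\|_r)$, and
\[
\|\alpha'_z(a)\|\le e^{r\#X}\|a\|\,
\big(1-2|\mathrm{Im}\,z|\,\|\Phi\|_r/r\big)^{-1}
\]
(\cite{br}, proof of Theorem 6.2.4; in this form in \cite{jpt}, Section 2.1).
By dominated convergence, the sum of $e^{r\#X}\|\Phi(X)\|$ over the crossing
sets is $o(V)$. Hence $\|W\|=o(V)$ and
\begin{equation}\label{eq:analytic}
\sup_{|\mathrm{Im}\,z|\le\vartheta/2}\|\alpha'_z(W)\|=o(V)
\qquad\text{for }0\le\vartheta<r/\|\Phi\|_r .
\end{equation}
Let $\alpha^0$ be the dynamics generated by the non-crossing terms. It leaves
$\A_\La$ and $\A_{\La^c}$ invariant and acts on $\A_\La$ as conjugation by
$e^{itH}$. The following theorem summarizes Araki's Gibbs condition and
perturbation theory (\cite{br}, Sections 5.4.1 and 6.2.2, and \cite{djp}). Its
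last item is Lemma 2.3 of \cite{hp93}.

\begin{theorem}\label{araki}
For each equilibrium state $\varphi$ and each box there is an $\alpha^0$-KMS
state $\varphi_0=\tr(\gamma\,\cdot)\otimes\varphi'$ on
$\A_\La\otimes\A_{\La^c}$ with the following properties. In its GNS
representation let $\Om_0$ be the cyclic vector, $\M$ the weak closure of
$\A^\infty$, $J$ the modular conjugation and $e^{-L_0}$ the modular operator,
so that $e^{itL_0}$ implements $\alpha^0_t$. Put $K:=L_0+W$ and $L:=K-JWJ$.
\begin{enumerate}
\item The vector $\Om:=e^{-K/2}\Om_0$ is defined,
$\big|\log\|\Om\|\big|\le\|W\|/2$, and
$\varphi(a)=\langle\Om,a\Om\rangle/\|\Om\|^2$.
\item $L\Om=0$, and $e^{itL}$ implements $\alpha_t$.
\item $\log D_\varphi\ge\log\gamma-2\|W\|$.
\end{enumerate}
\end{theorem}

We need the two families of unitaries
\[
u_t:=e^{itK}e^{-itL_0},\qquad v_t:=e^{itK}e^{-itL}.
\]
The first solves $\dot u_t=iu_t\alpha^0_t(W)$, so it is given by a Dyson series
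in $\A^\infty$. It satisfies $u_{s+t}=u_s\alpha^0_s(u_t)$. The second is given
by a Dyson series in the operators $e^{isL}JWJe^{-isL}$, which lie in the
commutant $\M'$. Therefore
\begin{equation}\label{eq:uv}
e^{itK}\Om_0=u_t\Om_0,\qquad e^{itK}\Om=v_t\Om,\qquad v_t\in\M',\qquad
\|v_t-\idn\|\le|t|\,\|W\|.
\end{equation}

For $\Delta\ge4$ consider the probability density
\[
h(t):=c\,\Big(\frac{\sin\Delta t}{\Delta t}\Big)^4e^{-\Delta t^2},\qquad
\hat h(x):=\int h(t)e^{itx}\,dt .
\]
For $|t|\le1/\Delta$ we have $h(t)\ge c/4$, whence $c\le2\Delta$. Using
$h(t)\le c\min\{1,(\Delta t)^{-4}\}$ and $|\sin z/z|\le e^{|\mathrm{Im}\,z|}$
we get
\begin{equation}\label{eq:kernel}
\int|t|h(t)\,dt\le\frac4\Delta,\qquad
|h(t\pm\tfrac i2)|\le e^{4\Delta-\Delta t^2},\qquad
\int e^{-\Delta t^2}dt\le1 .
\end{equation}
Since $h$ is entire with Gaussian decay in horizontal strips, a shift of the
contour gives
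\begin{equation}\label{eq:shift}
e^{\pm x/2}\,\hat h(x)=\int h(t\pm\tfrac i2)e^{itx}\,dt .
\end{equation}

\begin{lemma}\label{smear}
If $\Delta\ge\max\{4,8\|W\|\}$, then for all $a\in\A^\infty$
\[
\varphi(a^*a)^{1/2}\le e^{5\Delta}\int e^{-\Delta t^2}\|au_t\Om_0\|\,dt .
\]
\end{lemma}
\textbf{Proof of Lemma \ref{smear}:} We compute $\hat h(K)\Om$ in two ways. By
(\ref{eq:uv}) it equals $Y\Om$ with $Y:=\int h(t)v_t\,dt\in\M'$. By
(\ref{eq:kernel}), $\|Y-\idn\|\le4\|W\|/\Delta\le1/2$, so $Y$ is invertible and
$\|Y^{-1}\|\le2$. On the other hand (\ref{eq:shift}) and (\ref{eq:uv}) give
\[
\hat h(K)\Om=\hat h(K)e^{-K/2}\Om_0=\int h(t-\tfrac i2)\,u_t\Om_0\,dt .
\]
As $a$ commutes with $Y$,
\[
\|a\Om\|=\|Y^{-1}aY\Om\|\le2e^{4\Delta}\int e^{-\Delta t^2}\|au_t\Om_0\|\,dt .
\]
Divide by $\|\Om\|$ and use $2e^{\|W\|/2}\le e^\Delta$.$\qquad\Box$

\medskip
We shall always take $\Delta=\delta V$ with a small fixed $\delta>0$. The
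hypothesis of the lemma then holds for large $\La$. The term $W_2$ in the next
lemma is needed only for Theorem \ref{sharp}.

\begin{lemma}\label{interpol}
Let $\Delta\ge\max\{4,8\|W\|\}$, $0<\vartheta\le1$, and $W=W_1+W_2$ with
selfadjoint $W_1,W_2\in\A^\infty$. Suppose that $\alpha^0_z(W_1)$ is analytic
near the strip $|\mathrm{Im}\,z|\le\vartheta/2$ and has norm at most $\Delta$
on it. Then for each projector $q\in\A_\La$
\[
\varphi(q)^{1/2}\le e^{6\Delta}\big((\tr\gamma q)^{\vartheta/2}+\|W_2\|\big).
\]
\end{lemma}
\textbf{Proof of Lemma \ref{interpol}:} Fix $t$ and put
$u:=e^{it(L_0+W_1)}e^{-itL_0}$, so that $\|u-u_t\|\le|t|\,\|W_2\|$. The Dyson
series shows that $\alpha^0_z(u)$ continues analytically to the strip, and that
$y:=\alpha^0_{-i\vartheta/2}(u)$ satisfies $\|y\|\le e^{\Delta|t|}$. The vector
valued function
\[
F(z):=qe^{-zL_0/2}y\Om_0
\]
is bounded and continuous for $0\le\mathrm{Re}\,z\le1$ and analytic inside, and
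$F(\vartheta)=qu\Om_0$. For real $s$ we have $\|F(is)\|\le\|y\|$ and
\[
F(1+is)=qJ\alpha^0_{-s/2}(y)^*J\Om_0=J\alpha^0_{-s/2}(y)^*J\,q\Om_0 .
\]
The last vector has norm at most $\|y\|(\tr\gamma q)^{1/2}$. By the three lines
theorem,
\[
\|qu_t\Om_0\|\le e^{\Delta|t|}(\tr\gamma q)^{\vartheta/2}+|t|\,\|W_2\| .
\]
Insert this in Lemma \ref{smear}. The claim follows from
$\int e^{\Delta|t|-\Delta t^2}dt\le2e^{\Delta/4}\le e^\Delta$ and
$\int|t|e^{-\Delta t^2}dt\le1$.$\qquad\Box$

\medskip
Next we show that $u_t$ has subexponential Schmidt rank, up to an error with an
arbitrarily large exponential rate. Cutting the evolution into short steps and
truncating a cluster expansion is a familiar device in tensor network
approximations, cf.\ \cite{molnar}.

\begin{lemma}\label{rank}
Let $\Phi$ have finite range and let $\delta,C,T>0$. For large $\La$ there is a
linear subspace $\E\subset\A_\La$ with $\dim\E\le e^{\delta V}$ such that each
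$u_t$ with $|t|\le T$ lies within norm distance $e^{-CV}$ of an element
$y_t\in\E\otimes\A_{\La^c}$.
\end{lemma}
\textbf{Proof of Lemma \ref{rank}:} Let $R_0$ be the range of $\Phi$ in the
maximum metric and $g:=(2R_0+1)^\nu$. Call two sites adjacent if their distance
is at most $R_0$. Let $\partial$ be the union of the crossing sets $X$ with
$\Phi(X)\ne0$. Then $\#\partial=o(V)$. A finite set $S$, possibly empty, is
\emph{anchored} if each of its connected components meets $\partial$.

Fix $\delta'>0$ with $(g\log2+2\log d)\delta'<\delta$ and put
$\kappa:=2C/\delta'$. An \emph{expansion} of an operator is a representation
$\sum_Sa_S$ with $S$ anchored and $a_S\in\A_S$. Its \emph{weight} is
$\sum_Se^{\kappa\#S}\|a_S\|$. Unions of anchored sets are anchored, so
expansions can be multiplied, and the weight is submultiplicative.

Choose $\tau>0$ with $4g\|\Phi\|_0e^{\kappa g}\tau\le1$, where
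$\|\Phi\|_0=\sum_{X\ni0}\|\Phi(X)\|$, and let $|t|\le\tau$. For a crossing $X$
expand $\alpha^0_t(\Phi(X))$ in iterated commutators. A non-zero term of order
$k$ is supported on a connected set which contains $X$ and has at most $(k+1)g$
sites. The norms of the terms of order $k$ add up to at most
\[
\|\Phi(X)\|\frac{|t|^k}{k!}\prod_{j=1}^k2jg\|\Phi\|_0
=\|\Phi(X)\|\,(2g\|\Phi\|_0|t|)^k .
\]
Summing over $k$ and $X$ we obtain an expansion of $\alpha^0_t(W)$ of weight at
most $2e^{\kappa g}\|\Phi\|_0\#\partial\le\#\partial/\tau$. The Dyson series
turns it into an expansion of $u_t$, $|t|\le\tau$, of weight at most
$e^{\#\partial}$.

Now let $0\le t\le T$ and $m:=\lceil T/\tau\rceil$. The cocycle identity gives
\[
u_t=u_{t_0}\,\alpha^0_\tau(u_{t_1})\cdots\alpha^0_{(m-1)\tau}(u_{t_{m-1}}),
\qquad t_j:=\min\{\tau,\max\{0,t-j\tau\}\}.
\]
Insert the expansions of the $u_{t_j}$. Let $y_t$ be the sum of the terms whose
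sets $S_0,\ldots,S_{m-1}$ satisfy $\sum_j\#S_j\le\delta'V$. For large $\La$,
\[
\|u_t-y_t\|\le e^{-\kappa\delta'V+m\#\partial}\le e^{-CV}.
\]
Since $\alpha^0$ respects the splitting $\A_\La\otimes\A_{\La^c}$, we have
$y_t\in\E_+\otimes\A_{\La^c}$, where $\E_+$ is spanned by the products
$a_0\alpha^0_\tau(a_1)\cdots\alpha^0_{(m-1)\tau}(a_{m-1})$ with
$a_j\in\A_{S_j\cap\La}$ and $(S_j)$ a retained tuple. The space $\E_+$ does not
depend on $t$. Each tuple contributes at most $d^{2\delta'V}$ dimensions.

It remains to count the tuples. An anchored set $S$ is determined by at most
$\#\partial+g\#S$ membership questions, asked in a fixed order: first about the
sites of $\partial$, then about the neighbours of the sites already found in
$S$. Concatenating the answers for $S_0,\ldots,S_{m-1}$ and padding with zeros,
we see that there are at most $2^{m\#\partial+g\delta'V}$ tuples. Negative
times give a space $\E_-$ in the same way. By the choice of $\delta'$, the
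space $\E:=\E_++\E_-$ has dimension at most $e^{\delta V}$ for large
$\La$.$\qquad\Box$

\medskip
The following inequality is our substitute for the weak Gibbs property. It
controls the transfer of energy by conjugation with an exponential, as in
\cite{akl}.

\begin{lemma}\label{structure}
Let $\Phi$ have finite range, let $\Gamma$ be admissible, $G=H_\La(\Gamma)$,
and $\delta>0$. For large $\La$ there are $a_1,\ldots,a_N\in\A_\La$ with
$\|a_i\|\le1$ and $N\le e^{\delta V}$ such that
\[
D_\varphi\le\frac{e^{\delta V}}{Z}\sum_{i=1}^N
e^{-G/2}a_i\,e^{-(H-G)}\,a_i^*e^{-G/2}.
\]
\end{lemma}
\textbf{Proof of Lemma \ref{structure}:} Choose $C$ such that $\|G\|\le CV$ and
$\gamma\ge e^{-2CV}$ for all boxes. Put $T:=(C/\delta)^{1/2}$ and take $\E$ and
$y_t$ from Lemma \ref{rank}. Write $\tilde a:=e^{G/2}ae^{-G/2}$. As $G$
commutes with $H$, it is fixed by $\alpha^0$. The Dyson series therefore gives
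$\|\tilde u_t\|\le\exp(|t|\,\|\tilde W\|)$, and $\|\tilde W\|=o(V)$. For
$|t|\le T$ and large $\La$ it follows that
\[
\|\tilde y_t\|\le\|\tilde u_t\|+e^{\|G\|}e^{-CV}\le e^{\delta V}.
\]
Let $a_1,\ldots,a_n$ be an Auerbach basis of the normed space
$e^{G/2}\E e^{-G/2}$. This means that the $a_i$ and their coordinate
functionals have norm one. Extend these functionals to $\A_\La$ with the same
norm. The associated slice maps $\A_\La\otimes\A_{\La^c}\to\A_{\La^c}$ are
contractions. Hence
\[
y_t=\sum_{i=1}^nc_i\otimes b_i(t),\qquad c_i:=e^{-G/2}a_ie^{G/2},\qquad
\|b_i(t)\|\le e^{\delta V}.
\]
Put also $a_0=c_0:=\idn$. We apply Lemma \ref{smear} with $\Delta=\delta V$ to
$x\in\A_\La$. Since $\int_{|t|>T}e^{-\Delta t^2}dt\le e^{-\Delta T^2}=e^{-CV}$
and $e^{-CV}\|x\|\le\|x\Om_0\|$, we obtain for large $\La$
\[
\varphi(x^*x)^{1/2}\le
e^{5\delta V}\Big(e^{\delta V}\sum_{i=1}^n\|xc_i\Om_0\|+2e^{-CV}\|x\|\Big)
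\le e^{6\delta V}\sum_{i=0}^n\|xc_i\Om_0\| .
\]
Now $\|xc_i\Om_0\|^2=\tr(x^*x\,c_i\gamma c_i^*)$ and $x$ is arbitrary. The
Cauchy-Schwarz inequality thus yields
$D_\varphi\le(n+1)e^{12\delta V}\sum_{i=0}^nc_i\gamma c_i^*$. This is the
assertion with $14\delta$ in place of $\delta$.$\qquad\Box$

\medskip\noindent
\textbf{Remark:} The case $\Gamma=0$ determines the mean R\'enyi entropies of
$\varphi$ at every temperature. Order the eigenvalues decreasingly. Weyl's
inequalities give
$\lambda_{N(j-1)+1}(D_\varphi)\le Ne^{\delta V}\lambda_j(\gamma)$, and item 3
of Theorem \ref{araki} gives
$\lambda_j(D_\varphi)\ge e^{-2\|W\|}\lambda_j(\gamma)$. Hence for finite range
interactions
\[
\lim_{\La\nearrow\nn^\nu}\frac1V\log\tr D_\varphi^{\,a}=P(a\Phi)-aP(\Phi)
\qquad\text{for all }a>0 .
\]

We turn to the construction of tests. Let $\psi$ be ergodic, abbreviate
$s:=s(\psi)$ and $f:=f(\psi)$, and let $p$ be the projector from Theorem
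\ref{lln}. For $0\le a\le\idn$ we have
$\psi(a)\le\psi(\idn-p)+\|pD_\psi\|\tr a$. So for each $\eta>0$
\begin{equation}\label{eq:small}
0\le a_\La\le\idn,\quad\tr a_\La\le e^{V(s-\eta)}\quad\Longrightarrow\quad
\psi(a_\La)\to0 .
\end{equation}
For a projector $Q\in\A_\La$ let $Q[p]$ be the projector onto $\ran(Qp)$. Then
$Q-Q[p]$ is a projector orthogonal to $p$, and so
\begin{equation}\label{eq:project}
Q[p]\le Q,\qquad\tr Q[p]\le\tr p,\qquad\psi(Q[p])\ge\psi(Q)-\psi(\idn-p).
\end{equation}
Given an interaction $\Gamma$, take for $Q$ the spectral projector
$\{H_\La(\Gamma)\ge V(e_\Gamma(\psi)-\eta_\La)\}$, where $\eta_\La\to0$ so
slowly that $\psi(Q)\to1$. This is possible by Theorem \ref{lln}. Then
$p_\Gamma:=Q[p]$ satisfies
\begin{equation}\label{eq:typical}
\psi(p_\Gamma)\to1,\qquad
\tr\big(p_\Gamma e^{-H_\La(\Gamma)}\big)\le e^{V(s-e_\Gamma(\psi))+o(V)} .
\end{equation}

\begin{lemma}\label{direct}
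Let $\psi$ be ergodic. Suppose that $a<\theta f$, or that $\Phi$ has finite
range and $a<f-w(\psi)$. Then there are projectors $q\in\A_\La$ with
$\psi(q)\to1$ and $\varphi(q)\le e^{-aV}$ for large $\La$.
\end{lemma}
\textbf{Proof of Lemma \ref{direct}:} In the first case take $q:=p_\Phi$. By
(\ref{eq:typical}), $\tr\gamma q\le e^{-Vf+o(V)}$. Let $0<\vartheta<\theta$. In
view of (\ref{eq:analytic}), Lemma \ref{interpol} applies for large $\La$ with
$W_2=0$ and $\Delta=\delta V$. It gives
\[
\varphi(q)\le e^{-V(\vartheta f-12\delta)+o(V)} ,
\]
which suffices for $\vartheta$ close to $\theta$ and small $\delta$.

In the second case choose an admissible $\Gamma$ and $\eta>0$ with
$a<f-w_{\Phi-\Gamma}(\psi)-3\eta$. Set
\[
e_*:=e_{\Phi-\Gamma}(\psi)-w_{\Phi-\Gamma}(\psi)
=\min\{e_{\Phi-\Gamma}(\omega):s(\omega)\ge s\},
\]
and let $\Pi$ be the spectral projector $\{H-G\le V(e_*-\eta)\}$. We claim that
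for some $\delta\in(0,\eta)$ and large $\La$
\begin{equation}\label{eq:count}
\tr\Pi\le e^{V(s-2\delta)} .
\end{equation}
Otherwise there is a sequence of boxes $\La\nearrow\nn^\nu$ along which
$\Pi\ne0$ and $\liminf V^{-1}\log\tr\Pi\ge s$. Tile the lattice with translates
of such a box, form the product of the states with density $\Pi/\tr\Pi$, and
average over the translations by points of $\La$. The resulting stationary
state has mean entropy $V^{-1}\log\tr\Pi$, and its mean energy for
$\Phi-\Gamma$ is at most $e_*-\eta+o(1)$. By upper semicontinuity, a weak$^*$
limit point $\omega$ has $s(\omega)\ge s$ and
$e_{\Phi-\Gamma}(\omega)\le e_*-\eta$. This contradicts the definition of
$e_*$.

Take $a_1,\ldots,a_N$ from Lemma \ref{structure} for this $\delta$. Let
$\mathcal K$ be the span of the ranges of the operators $e^{-G/2}a_i\Pi$, and
let $q$ be the projector onto $\ran p_\Gamma\cap\mathcal K^\perp$. By
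(\ref{eq:count}),
\[
\tr(p_\Gamma-q)\le\dim\mathcal K\le e^{V(s-\delta)} .
\]
So $\psi(q)\to1$ by (\ref{eq:small}) and (\ref{eq:typical}). Furthermore
$qe^{-G/2}a_i\Pi=0$ for all $i$, and
$e^{-(H-G)}\le\Pi e^{-(H-G)}\Pi+e^{-V(e_*-\eta)}$. Lemma \ref{structure} and
(\ref{eq:typical}) now give
\begin{eqnarray*}
\varphi(q)&\le&e^{2\delta V}Z^{-1}e^{-V(e_*-\eta)}\tr(qe^{-G})\\
&\le&\exp\big(-V(P(\Phi)+e_*+e_\Gamma(\psi)-s-3\eta)+o(V)\big).
\end{eqnarray*}
Since $P(\Phi)+e_*+e_\Gamma(\psi)-s=f-w_{\Phi-\Gamma}(\psi)$, the right hand
side is at most $e^{-aV}$ for large $\La$.$\qquad\Box$

\begin{lemma}\label{converse}
Let $\psi$ be ergodic and let $\varphi$ be an equilibrium state of an arbitrary
interaction $\Phi$. For every $\eps\in(0,1)$
\[
\liminf_{\La\nearrow\nn^\nu}\frac1V\beta_{\eps,\La}(\psi,\varphi)\ge-f .
\]
\end{lemma}
\textbf{Proof of Lemma \ref{converse}:} We approximate a vector representing
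$\psi_\La\otimes\varphi'$ by $B\Om$, where $B\in\M'$ has controlled norm.
Realize the GNS space of $\varphi_0$ as $\A_\La\otimes\mathcal H'$. The first
factor carries the Hilbert-Schmidt inner product, the second is the GNS space
of $\varphi'$, and $\Om_0=\gamma^{1/2}\otimes\Om'$. Let $\rho(x)\in\M'$ denote
right multiplication by $x\in\A_\La$. Then $L_0=H-\rho(H)+L'$, where $L'$ acts
on $\mathcal H'$ and $L'\Om'=0$. Put $E:=Ve_\Phi(\psi)$ and
\[
A:=K+\rho(H)-E=H-E+L'+W .
\]
The operator $A$ commutes with every $\rho(x)$, and $K$ commutes with
$\rho(H)$. Let
\[
x:=pD_\psi^{1/2},\qquad\Xi:=\idn\otimes\Om',\qquad
\xi:=\rho(x)\Xi=x\otimes\Om' .
\]
As $xx^*\le D_\psi$, Theorem \ref{lln} gives
$\|A\xi\|\le\psi((H-E)^2)^{1/2}+\|W\|=o(V)$. With $\Delta=\delta V$ we conclude
from (\ref{eq:kernel}) that
\begin{equation}\label{eq:filter}
\|\xi-\hat h(A)\xi\|\le\|A\xi\|\int|t|h(t)\,dt\to0 .
\end{equation}
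From $\Om_0=Z^{-1/2}e^{-\rho(H)/2}\Xi$ we get $\Om=Z^{-1/2}e^{-(A+E)/2}\Xi$.
Hence, by (\ref{eq:shift}) and (\ref{eq:uv}),
\[
\hat h(A)\xi=Z^{1/2}e^{E/2}\rho(x)\int h(t+\tfrac i2)e^{itA}\Om\,dt=B\Om ,
\]
where
\[
B:=Z^{1/2}e^{E/2}\rho(x)\int h(t+\tfrac i2)e^{it(\rho(H)-E)}v_t\,dt\in\M' .
\]
Since $\|x\|^2\le e^{-Vs+o(V)}$, we have $\|B\|\le e^{V(f/2+4\delta)+o(V)}$.

Let $q\in\A_\La$ be any projector with $\psi(q)\ge1-\eps$. Then
$\|q\xi\|^2=\tr(qpD_\psi)\ge1-\eps-\psi(\idn-p)$. By (\ref{eq:filter}), and
because $B$ commutes with $q$,
\[
(1-\eps)^{1/2}-o(1)\le\|qB\Om\|\le\|B\|\,e^{\|W\|/2}\varphi(q)^{1/2},
\]
uniformly in $q$. So $\varphi(q)\ge e^{-V(f+8\delta)-o(V)}$, and $\delta>0$ was
arbitrary.$\qquad\Box$

\medskip\noindent
\textbf{Proof of Theorems \ref{general} and \ref{finite}:} For
$R_\La=-\beta_{\eps,\La}(\psi,\varphi)$ the bounds are Lemmas \ref{direct} and
\ref{converse}. For the relative entropy the upper bound follows from item 3 of
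Theorem \ref{araki}, for every stationary $\psi$. The lower bounds follow from
Lemma \ref{direct}, because by monotonicity
\begin{equation}\label{eq:mono}
S(\psi_\La,\varphi_\La)\ge-\psi(q)\log\varphi(q)-\log2 .
\end{equation}
If $\psi$ is only stationary, let $\psi=\int\omega\,d\mu(\omega)$ be its
ergodic decomposition. Then
\[
S(\psi_\La,\varphi_\La)=\int S(\omega_\La,\varphi_\La)\,d\mu
+\Big(\int S(\omega_\La)\,d\mu-S(\psi_\La)\Big).
\]
The mean entropy is affine and upper semicontinuous, so
$s(\psi)=\int s(\omega)\,d\mu$ and the bracket is $o(V)$. Fatou's lemma gives
the lower bound $\theta\int f(\omega)\,d\mu=\theta f(\psi)$.

Finally let $\Phi$ have finite range. Apply (\ref{eq:analytic}) to the dynamics
generated by the terms inside $\La$. It shows that $\vartheta\Phi$ is
admissible for $0\le\vartheta<\theta$, whence
$w(\psi)\le(1-\theta)w_\Phi(\psi)$. If $s(\omega)\ge s(\psi)$, then
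$f(\omega)\ge0$ implies $e_\Phi(\omega)\ge s(\psi)-P(\Phi)$. Therefore
$w_\Phi(\psi)\le f(\psi)$.$\qquad\Box$

\medskip\noindent
\textbf{Proof of Corollary \ref{stein}:} We show that $w(\psi)=0$. In item 1
every real multiple of $\Psi$ is admissible, because conjugation with a product
of on-site operators changes the norm of each $\Phi(X)$ by a bounded factor. An
equilibrium state of an interaction minimizes its mean energy among the states
with at least the same mean entropy. For $\lambda>0$ this gives
$w_{\Phi+\Psi/\lambda}(\psi)=0$.

For $\lambda=0$ the state $\psi$ is the unique equilibrium state of the on-site
interaction $\Psi$. So $s(\omega)\ge s(\psi)$ implies
$e_\Psi(\omega)\ge e_\Psi(\psi)$, with equality only for $\omega=\psi$. Let
$\omega_k$ attain the minimum in the definition of $w_{\Phi+k\Psi}(\psi)$. Then
\[
0\le w_{\Phi+k\Psi}(\psi)=e_\Phi(\psi)-e_\Phi(\omega_k)
-k\big(e_\Psi(\omega_k)-e_\Psi(\psi)\big).
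\]
It follows that $e_\Psi(\omega_k)\to e_\Psi(\psi)$ as $k\to\infty$. By upper
semicontinuity of the mean entropy, every limit point of $(\omega_k)$ equals
$\psi$. Hence $w(\psi)\le e_\Phi(\psi)-e_\Phi(\omega_k)\to0$.

In item 2 we have $w_\Phi(\psi)=0$. In item 3 either $\theta=1$, or $\Phi$
itself is admissible. The latter is clear for commuting terms. For $\nu=1$ it
follows from Araki's theorem \cite{araki}, by which $\|e^{H/2}ae^{-H/2}\|$ is
bounded, uniformly in $\La$, for contractions $a$ supported in intervals of a
fixed length.$\qquad\Box$

\medskip\noindent
\textbf{Proof of Theorem \ref{aep}:} Put $\eta:=\eps/3$. Let $Q_-$, $Q$, $Q_+$
be the spectral projectors of $-V^{-1}\log D_\varphi$ for the values below, in
and above $[s+f-\eta,s+f+\eta]$. By (\ref{eq:project}),
$\varphi(Q_+[p])\le e^{-V(f+\eta)+o(V)}$. Lemma \ref{converse} forces
$\psi(Q_+[p])\to0$, and so $\psi(Q_+)\to0$.

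By (\ref{eq:stein}) and a diagonal argument there are projectors $q$ with
$\psi(q)\to1$ and $\varphi(q)\le e^{-Vf+o(V)}$. From
$Q_-\le e^{V(s+f-\eta)}D_\varphi$ we get $\tr(qQ_-q)\le e^{V(s-\eta)+o(V)}$.
Thus $\psi(qQ_-q)\to0$ by (\ref{eq:small}). Since
$|\psi(Q_-)-\psi(qQ_-q)|\le2\psi(\idn-q)^{1/2}$, we have shown that
$\psi(Q)\to1$.

Now split $Q=Q'_-+p_\La(\eps)+Q'_+$ according to whether the eigenvalues of
$QD_\psi Q$ on $\ran Q$ lie below, in or above
$[e^{-V(s+\eta)},e^{-V(s-\eta)}]$. We have $\tr Q'_+\le e^{V(s-\eta)}$, so
$\psi(Q'_+)\to0$. Moreover $Q'_-D_\psi Q'_-\le QD_\psi Q$, and hence
\[
\psi(Q'_-)\le e^{-V(s+\eta)}\tr p+\psi\big(Q(\idn-p)Q\big)\to0 .
\]
This proves item 1. By construction both expressions in item 2 are at most
$\eta$. Item 3 follows by summing over a decomposition of $p_\La(\eps)$ into
minimal projectors.$\qquad\Box$

\medskip
In the example for Theorem \ref{sharp} a single long term of the interaction
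takes the role of the cascades in \cite{pettinari,wesle}. It excites the whole
box and leaves a record of this outside the box. Such terms are provided only
for a sparse set of lengths.

\medskip\noindent
\textbf{Proof of Theorem \ref{sharp}:} Put $b:=3/\eta$, $\ell_1:=4$, and
\[
m_k:=\lceil e^{2b\ell_k}\rceil,\qquad\ell_{k+1}:=m_k^2,\qquad
r:=\theta\Big(b+\sum_k\ell_k^{-2}\Big),\qquad
c_k:=\ell_k^{-3}e^{-r(\ell_k-1)} .
\]
Note that $\sum_k\ell_k^{-2}\le1$. In the basis $|0\rangle,|1\rangle,|2\rangle$
let $\Phi(\{x\}):=b\,\mathrm{diag}(-1,1,1)$. For an interval $X$ with
$\#X=\ell_k$ let
\[
\Phi(X):=c_k\big(|\zeta_0\rangle\langle\zeta_1|
+|\zeta_1\rangle\langle\zeta_0|\big),\qquad
\zeta_j:=|2\,j\,j\cdots j\,2\rangle .
\]
All other terms vanish. Then $\|\Phi\|_r=b+\sum_k\ell_k^{-2}=r/\theta$. Let
$\psi$ be the product of the vector states $|1\rangle$. The vector
$|0\cdots0\rangle$ has energy $-bV$ and $\|H\|\le(b+1)V$, so
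\begin{equation}\label{eq:pressure}
b\le P(\Phi)\le b+3,\qquad f=b+P(\Phi)\ge2b .
\end{equation}

For an interval $X$ with $\#X\ge3$ let $\Pi_X$ project onto the words which
have the letter $2$ at both endpoints of $X$ and nowhere in its interior. Put
$\mathcal C_X:=\Pi_X\A_X\Pi_X$, so that $\Phi(X)\in\mathcal C_X$. For $X\ne Y$
the algebras $\mathcal C_X$ and $\mathcal C_Y$ commute. This is clear if the
intervals share at most one site. Otherwise an endpoint of one lies in the
interior of the other, and all products vanish. The on-site terms commute with
$\Pi_X$. Consequently $\alpha_t$ leaves $\mathcal C_X$ invariant and is
generated there by
\[
H'_X:=\Phi(X)+\Pi_X\sum_{x\in X}\Phi(\{x\}).
\]
For a crossing $X$ the same holds for $\alpha^0_t$ with $\Phi(X)$ omitted.

Consider first the boxes of length $V=m_k$. Let $W_1$ collect the crossing
terms of length at most $\ell_k$, and $W_2$ the others. There are at most
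$2\ell_j$ crossing intervals of length $\ell_j$, and each satisfies
$\|\alpha^0_z(\Phi(X))\|\le c_je^{2b\ell_j|\mathrm{Im}\,z|}$. Therefore
\[
\sup_{|\mathrm{Im}\,z|\le1/2}\|\alpha^0_z(W_1)\|\le2e^{b\ell_k}\le2\sqrt V,
\qquad\|W_2\|\le2e^{-r(V^2-1)} .
\]
The projector $q:=D_\psi$ has $\psi(q)=1$ and
$\tr\gamma q=e^{-bV}/Z=e^{-Vf+o(V)}$. Lemma \ref{interpol} with $\vartheta=1$
and $\Delta=\delta V$, $\delta$ arbitrary, gives $\varphi(q)\le e^{-Vf+o(V)}$.
Together with (\ref{eq:mono}) and Theorem \ref{general} this shows that
$R_\La/V\to f$ along these boxes.

Now let $\ell:=\ell_k$, $V=\ell-3$ and $I:=\{-1,\ldots,V+1\}$. The interior of
$I$ consists of $\La$ and one further site. Let $D$ be the density operator of
$\varphi$ on $\A_I$. Since $\Pi_I$ is $\alpha$-invariant, the KMS condition
implies that it commutes with $D$. The KMS condition on the matrix algebra
$\mathcal C_I$ implies that $\Pi_ID$ is a multiple of $\Pi_Ie^{-H'_I}$. Hence
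the plane spanned by $\zeta_0$ and $\zeta_1$ is invariant under $D$. On this
plane $H'_I$ is, up to an additive constant,
\[
\begin{pmatrix}0&c_k\\c_k&E\end{pmatrix},\qquad E:=2b(\ell-2).
\]
Its normalized lowest eigenvector $\chi=\chi_0\zeta_0+\chi_1\zeta_1$ satisfies
\[
|\chi_1|\ge|\chi_0\chi_1|=c_k(E^2+4c_k^2)^{-1/2}\ge\frac{c_k}{2b\ell}.
\]
It belongs to the larger eigenvalue $\mu$ of $D$ in the plane, and
$D\ge\mu|\chi\rangle\langle\chi|$. The vector $\zeta_0$ has expected energy
$-b(\ell-4)$. Jensen's inequality and item 3 of Theorem \ref{araki}, applied to
$I$, therefore give
\[
\mu\ge\langle\zeta_0,D\zeta_0\rangle
\ge\exp\langle\zeta_0,(\log D)\zeta_0\rangle
\ge e^{-\ell(P(\Phi)-b)-o(\ell)} .
\]
The words $\zeta_0$ and $\zeta_1$ differ at a site of $I\setminus\La$. So the
off-diagonal terms of $|\chi\rangle\langle\chi|$ vanish when $I\setminus\La$ is
traced out, and we arrive at
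\[
D_\varphi\ge\mu|\chi_1|^2D_\psi\ge e^{-V(2r+P(\Phi)-b)-o(V)}D_\psi .
\]
For either meaning of $R_\La$ this implies $R_\La/V\le2r+P(\Phi)-b+o(1)$ along
these boxes. By (\ref{eq:pressure}) and the choice of $b$,
\[
2r+P(\Phi)-b\le2\theta b+5\le2b(\theta+\eta)\le(\theta+\eta)f.\qquad\Box
\]

\end{document}
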